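# Six patterns are necessary to force quasirandomness of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no five permutation patterns, of any lengths, force quasirandomness. Hence the smallest forcing set has exactly six elements. We also prove that every forcing set of 4-point patterns contains two cosets of the Klein four-group, so the smallest such set has exactly eight elements. This settles two conjectures of Kráľ, Lee and Noel. The proofs use no computer calculations.

## 1. Introduction

A *permuton* is a Borel probability measure $\mu$ on $[0,1]^2$ with uniform marginals. For $\sigma\in S_k$, the density $d(\sigma,\mu)$ is the probability that $k$ independent points from $\mu$ form the pattern $\sigma$. A set $S$ of patterns is *forcing* if the uniform measure is the only permuton with $d(\sigma,\mu)=1/|\sigma|!$ for all $\sigma\in S$. Equivalently, these densities characterise quasirandom sequences of permutations. In statistical terms, they characterise independence of two continuous random variables.

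### Previous results

Kráľ and Pikhurko [KP] answered a question of Graham by showing that $S_4$ is forcing. They also showed that $S_3$ is not; see also Yanagimoto [Y]. The best known bounds on the size of a smallest forcing set, surveyed in [BFW], are as follows.

* **Arbitrary lengths.** Crudele, Dukes and Noel [CDN] proved that $\{123,321,2143,3412,2413,3142\}$ is forcing. Kurečka [K] proved that at least four patterns are needed.
* **Length four.** Forcing sets of size eight were found by Bergsma and Dassios [BD1] and by Chan et al. [C+]. Kráľ, Lee and Noel [KLN] proved that at least five patterns are needed.

Kráľ, Lee and Noel conjectured that both upper bounds are optimal [KLN, Conjectures 24 and 25]. We prove both conjectures.

### New results

**Theorem 1.** *Every forcing set has at least six elements. Thus the minimum size of a forcing set is exactly six.*

In particular, no real linear combination of at most five pattern densities forces quasirandomness. This was known for nonnegative coefficients [CDN].

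Let $V=\{1234,2143,3412,4321\}$ be the normal Klein four-subgroup of $S_4$.

**Theorem 2.** *Every forcing subset of $S_4$ contains at least two cosets of $V$. Thus the minimum size of a forcing subset of $S_4$ is exactly eight.*

### Method

Two steps of our proof resemble an idea of Weihs, Drton and Meinshausen [WDM]: classical rank tests of independence are signed sums over a group generated by two disjoint transpositions, and such sums encode integrated squares of $2\times2$ minors. They use this structure to build consistent tests. Signed sums of this kind also describe the Hessians in Lemma 9, and exact formulas in terms of minors (Lemma 11) control the cases in which Hessians do not suffice.

Perturbing the uniform permuton by means of gradients and Hessians goes back to [C+, K, CDN, KLN]. One obstacle is that linear relations among gradients are hard to classify, even with four terms [CD]. We avoid that classification. A high-frequency test shows that the relevant relations satisfy a much more rigid polynomial identity. This leaves only cosets of $V$, together with arbitrary additional patterns. We treat these with a construction that oscillates on two scales.

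## 2. Expansion at the uniform permuton

All patterns have length at least two, since the pattern $1$ imposes no condition. Integrals without a specified measure are Lebesgue integrals. We write $x^{(j)}=x^j/j!$.

Let $\mathcal F\subset L^\infty([0,1]^2)$ be the space of functions whose two marginals vanish. Let $U_1<\dots<U_k$ and $U'_1<\dots<U'_k$ be the order statistics of two independent uniform samples. For $\sigma\in S_k$ and $f\in\mathcal F$, put
$$\Phi_\sigma(f)=\mathbb E\prod_{i=1}^k\bigl(1+f(U_i,U'_{\sigma(i)})\bigr)-1 .$$
If $f\ge-1$, then $1+f$ is the density of a permuton in which $\sigma$ has density $(1+\Phi_\sigma(f))/k!$.

The densities of $U_i$ and of $(U_i,U_j)$, for $i<j$, are
$$p_i(x)=k!\,x^{(i-1)}(1-x)^{(k-i)},$$
$$p_{ij}(x,x')=k!\,x^{(i-1)}(x'-x)^{(j-i-1)}(1-x')^{(k-j)}\mathbf 1_{x\le x'}.$$
Put $p_{ji}(x,x')=p_{ij}(x',x)$. For fixed $k$, the $p_i$ are linearly independent and sum to $k$. The $p_{ij}$ with $i\ne j$ are also linearly independent.

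The linear and quadratic parts of $\Phi_\sigma$ are
$$L_\sigma(f)=\int\Gamma_\sigma f,\qquad Q_\sigma(f)=\int_{x<x'}K_\sigma(x,x';y,y')f(x,y)f(x',y'),$$
where
$$\Gamma_\sigma=\sum_i p_i(x)p_{\sigma(i)}(y),\qquad K_\sigma=\sum_{i<j}p_{ij}(x,x')\,p_{\sigma(i)\sigma(j)}(y,y').$$
Define the *jump*
$$
\begin{aligned}
J_\sigma(x;y,y')&=K_\sigma(x,x;y,y')-K_\sigma(x,x;y',y)\\
&=k!\sum_{i=1}^{k-1}x^{(i-1)}(1-x)^{(k-1-i)}\bigl(p_{\sigma(i)\sigma(i+1)}-p_{\sigma(i+1)\sigma(i)}\bigr)(y,y').
\end{aligned}\tag{1}
$$
Differentiating $p_i$ gives
$$\int J_\sigma(x;y,y')\,dy'=-\partial_x\Gamma_\sigma(x,y).\tag{2}$$

For a finitely supported real vector $c=(c_\sigma)$, write $L_c=\sum c_\sigma L_\sigma$, and similarly $Q_c,\Gamma_c,K_c,J_c$. We use three definitions.

* The vector $c$ is a **relation** if $L_c=0$ on $\mathcal F$. Since $\Gamma_c$ has constant marginals, this holds exactly when $\Gamma_c$ is constant.
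* A relation is **flat** if $J_c=0$ almost everywhere.
* The **index** of a quadratic form is the supremum of the dimensions of subspaces on which it is negative definite. The index of a relation $c$ is that of $Q_c$ on $\mathcal F$.

By (2) and antisymmetry, the jump of a relation integrates to zero in $y$ and in $y'$.

If $c$ is supported on $S_n$, then $c$ is a relation exactly when $\sum c_\sigma A_\sigma$ is a constant matrix. Here $A_\sigma$ is the permutation matrix of $\sigma$.

## 3. A forcing set supports a relation of finite index

A zero of a map is *regular* if the derivative there is surjective. The next lemma is a weak form of the Agrachev–Sarychev index lemma; see [AS, Chapter 20]. We include a proof adapted from the standard one.

**Lemma 3.** *Put $m_0=0$ and $m_r=m_{r-1}+r+1+2r^2$. Let $\Phi$ be a polynomial map between finite-dimensional real spaces, with $\Phi(0)=0$, linear part $L$ and quadratic part $Q$. Suppose that $\ker L\neq0$ and that $\operatorname{im}L$ has codimension $r$. Suppose also that $c\cdot Q$ has index at least $m_r$ on $\ker L$ for every nonzero $c\perp\operatorname{im}L$. Then $\Phi$ has nonzero regular zeros arbitrarily close to $0$.*

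*Proof.* We use induction on $r$. The case $r=0$ is the implicit function theorem. For $r\geq1$, let $q:\ker L\to\mathbb R^r$ be $Q$ modulo $\operatorname{im}L$.

We claim that $q(Z)=\mathbb R^r$ for every subspace $Z\subseteq\ker L$ of codimension at most $2r^2$. On $Z$, each form $c\cdot q$ with $c\ne0$ has index at least $m_{r-1}+r+1$. For $r=1$ this proves the claim.

For $r\ge2$, replace $Z$ by a complement of the common radical of these forms. This changes neither the image nor the indices. For $z\in Z\setminus\{0\}$, the map $u\mapsto q(z+u)-q(z)$ on $Z$ now has a nonzero linear part, whose kernel has codimension at most $r$. By induction this map has a regular zero, so $q(z)$ is an interior point of $q(Z)$.

If $q(z)=0$ for some $z\ne0$, the claim follows by homogeneity. Otherwise $q|_Z$ is proper. Then $q(Z)\setminus\{0\}$ is nonempty, open and closed in the connected set $\mathbb R^r\setminus\{0\}$, and the claim follows again.

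Using the claim, choose successively $2r$ vectors $z_i^\pm$ with $q(z_i^\pm)=\pm e_i$, pairwise orthogonal for the bilinear map associated with $q$. Their sum $z_0$ satisfies $q(z_0)=0$ and $Dq(z_0)z_i^+=2e_i$. Choose $u_0$ with $Lu_0=-Q(z_0)$.

For $z\in\ker L$, the expression $t^{-2}\Phi(tz+t^2u)$ is polynomial in $(t,z,u)$. At $t=0$ it equals $Q(z)+Lu$, which has the regular zero $(z_0,u_0)$. This regular zero persists for small $t$. Since $z_0\ne0$, the lemma follows. ∎

**Proposition 4.** *Every finite forcing set $S$ supports a nonzero relation of finite index.*

*Proof.* Suppose not. Let $\Phi=(\Phi_\sigma)_{\sigma\in S}$, with linear part $L$. The relations on $S$ form the space $(\operatorname{im}L)^\perp$; let $r$ be its dimension. Since $\ker L$ has finite codimension in $\mathcal F$, every nonzero relation has infinite index on $\ker L$.

Negative definiteness on a fixed finite-dimensional space is an open condition on $c$. By compactness of the unit sphere of relations, there is a nonzero finite-dimensional $Z\subset\ker L$ on which every nonzero relation has index at least $m_r$. Apply Lemma 3 on the sum of $Z$ and a complement of $\ker L$. We obtain $f\ne0$ with $\|f\|_\infty<1$ and $\Phi(f)=0$. So $S$ is not forcing. ∎

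## 4. Relations of finite index are flat

**Lemma 5.** *Suppose that $Q_c$ has finite index, and that $K_c=(x'-x)^{(e)}R(x,x';y,y')$ on $x\le x'$, where $e\ge0$ and $R$ is polynomial in $x,x'$. For bounded mean-zero functions $h,\tilde h$, put*
$$R_x(h,\tilde h)=\iint R(x,x;y,y')h(y)\tilde h(y')\,dy\,dy'.$$
*Then, for every $x\in(0,1)$:*

* *if $e$ is even, $R_x$ is symmetric;*
* *if $e$ is odd, $(-1)^{(e+1)/2}R_x(h,h)\ge0$ for all $h$.*

*Proof.* Extend $Q_c$ to a Hermitian form by $Q_c(f_1+\mathrm if_2)=Q_c(f_1)+Q_c(f_2)$. Its index is still finite. Extend $R_x$ bilinearly, and fix a complex mean-zero $h$. For $a\in C_c^\infty(0,1)$, the function
$$f_\omega(x,y)=\frac{(a(x)e^{\mathrm i\omega x})'}{\mathrm i\omega}\,h(y)$$
has zero marginals. For smooth $b$ of bounded support in $[0,\infty)$, integration by parts gives
$$\int_0^\infty t^{(e)}e^{\mathrm i\omega t}b(t)\,dt=(\mathrm i/\omega)^{e+1}b(0)+O(\omega^{-e-2}).$$
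Using this with $t=x'-x$, we obtain
$$\lim_{\omega\to\infty}\omega^{e+1}Q_c(f_\omega)=\int|a(x)|^2\operatorname{Re}\bigl(\mathrm i^{e+1}R_x(\bar h,h)\bigr)\,dx.$$

Suppose the real part is negative at some $x$, and hence on an interval. On any finite-dimensional space of functions $a$ supported in that interval, $Q_c(f_\omega)$ is negative definite for large $\omega$. This contradicts finiteness of the index. So the real part is always nonnegative.

For odd $e$, take $h$ real. For even $e$, taking $h=h_1\pm\mathrm ih_2$ gives $R_x(h_1,h_2)=R_x(h_2,h_1)$. ∎

**Corollary 6.** *Every relation of finite index is flat.*

*Proof.* By Lemma 5 with $e=0$, the kernel $J_c(x;\cdot,\cdot)$ annihilates all pairs of mean-zero functions. It also has zero marginals, so it vanishes. ∎

## 5. Flat relations

For $1\le a<b\le k$, define
$$[a,b]_k=u^{(a-1)}v^{(b-a-1)}w^{(k-b)},\qquad [b,a]_k=-[a,b]_k.$$
Distinct unordered pairs give distinct monomials. With $\ell=u+v+w$, we have for $a<b$
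$$\ell\,[a,b]_k=a[a+1,b+1]_{k+1}+(b-a)[a,b+1]_{k+1}+(k+1-b)[a,b]_{k+1}.\tag{3}$$

Put $E_i(\sigma)=[\sigma(i),\sigma(i+1)]_{|\sigma|}$ for $1\le i<|\sigma|$, and $E_i(\sigma)=0$ otherwise.

Let $c$ be a flat relation whose longest patterns have length $n$, and put $\gamma_\sigma=(|\sigma|!)^2c_\sigma$. In (1), take $y<y'$, substitute $(u,v,w)=(y,y'-y,1-y')$ and $\bar x=1-x$, and homogenise. This gives an identity in five independent variables:
$$\sum_\sigma\gamma_\sigma\bigl((x+\bar x)\ell\bigr)^{n-|\sigma|}\sum_{i=1}^{|\sigma|-1}x^{(i-1)}\bar x^{(|\sigma|-1-i)}E_i(\sigma)=0.\tag{4}$$
Write
$$P_i=\sum_{|\sigma|=n}\gamma_\sigma E_i(\sigma).$$
If all patterns in the support have length $n$, then (4) says that every $P_i$ vanishes.

**Lemma 7.** *A flat relation supported on $S_4$ is constant on each coset of $V$.*

*Proof.* View $c$ as an element of the group algebra, acting on $\Lambda^2\mathbb R^4$. Since $P_i=0$, it annihilates $e_i\wedge e_{i+1}$ for $i=1,2,3$. Since $\sum c_\sigma A_\sigma$ is constant, it annihilates $e_i\wedge(e_1+e_2+e_3+e_4)$ for all $i$. These vectors span $\Lambda^2\mathbb R^4$, which is the sum of the two three-dimensional irreducible representations of $S_4$.

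The other irreducible representations are trivial on $V$. So for $\pi\in V$, the element $c(1-\pi)$ acts as zero in every irreducible representation. Hence $c=c\pi$. ∎

**Lemma 8.** *Let $c\ne0$ be a flat relation supported on at most five patterns, none of which is $21$. Then one of the following holds.*

(a) *The support consists of five patterns of length at most three.*

(b) *$c$ is a multiple of the indicator of a coset of $V$.*

(c) *All patterns in the support have the same length, and $\sum c_\sigma A_\sigma=0$.*

*Proof.* We use two facts.

**(F1)** *A nonzero homogeneous multiple of $\ell$ with at most three terms is $\ell$ times a single term.*

To see this, divide by a monomial so that no variable divides the polynomial. Setting one variable to zero leaves a nonzero multiple of the sum of the other two, so at least two terms remain. Every variable occurs, so each occurs in exactly one of three terms. The polynomial is therefore $\alpha u^d+\beta v^d+\gamma w^d$. Substituting $w=-u-v$ shows that $d=1$.

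**(F2)** *For a fixed $\sigma$, the terms $E_1(\sigma),\dots,E_{|\sigma|-1}(\sigma)$ are pairwise non-proportional. If $\sigma\neq\sigma'$ have the same length, at least three, then $E_i(\sigma)$ and $E_i(\sigma')$ are non-proportional for some $i$.*

Indeed, the unordered pairs $\{\sigma(i),\sigma(i+1)\}$ are distinct, and their sequence determines $\sigma$ when $|\sigma|\geq3$.

**Case 1: all patterns have length $n$.** Suppose (c) fails. Scale $c$ so that $\sum c_\sigma A_\sigma$ is the all-ones matrix. The size $t$ of the support then satisfies $t\ge n$. Also $n\geq3$, because $21$ is excluded.

If $t=n$, the patterns form a Latin square and all coefficients equal $1$. For each $i$, the rule $\sigma(i)\mapsto\sigma(i+1)$ defines a permutation of $\{1,\dots,n\}$ without fixed points. Since $P_i=0$, this permutation is an involution. So $n$ is even, and thus $n=4$. All these involutions lie in $V$. Hence there are $\pi_i\in V$ with $\sigma(i)=\pi_i(\sigma(1))$ for every $\sigma$ in the support. As $V$ is abelian, the support is invariant under left multiplication by $V$. This gives (b).

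If $t=n+1$, then at each position exactly two patterns agree. Their coefficients are nonzero and sum to $1$, while all other coefficients equal $1$. So the agreeing pair consists of the patterns whose coefficients differ from $1$. It is the same pair at every position, which is impossible.

If $t\ge n+2$, then $n=3$ and $t=5$. This gives (a).

In the remaining cases there are patterns of length less than $n$, which we call *short*. Those of length $n\geq3$ are *long*. Let $m$ be the largest short length. By (4), every $P_i$ is divisible by $\ell^{n-m}$. If there were at most two long patterns, then (F1) would give $P_i=0$ for all $i$, contradicting (F2). So there are at least three long patterns and at most two short ones.

Setting $x=0$ in (4) gives
$$P_1=-\sum_{\tau\text{ short}}\frac{(n-2)!}{(|\tau|-2)!}\gamma_\tau\,\ell^{n-|\tau|}E_1(\tau).\tag{5}$$
If all short patterns have length $m=n-1$, comparing coefficients in (4) gives
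$$P_i=-\ell\sum_{\tau\text{ short}}\gamma_\tau\bigl((i-1)E_{i-1}(\tau)+(m-i)E_i(\tau)\bigr).\tag{6}$$

**Case 2: there are two short patterns $\tau,\tau'$.** There are exactly three long patterns. By (F1), each $P_i/\ell$ has at most one term.

If $|\tau|>|\tau'|$, then by (5), $P_1/\ell$ is a nonzero multiple of $E_1(\tau)+\beta\ell^{|\tau|-|\tau'|}E_1(\tau')$ for some $\beta\ne0$. This polynomial has at least two terms, so it cannot divide a monomial.

If $|\tau|=|\tau'|=m$, then $m\ge3$. By (F2), the short part of (4) is nonzero, so some $P_i$ is nonzero. Since $\ell^{n-m}$ divides it, $n=m+1$. Let $j$ be the least index for which $E_j(\tau)$ and $E_j(\tau')$ are non-proportional. If $j>1$, then $E_{j-1}(\tau)$ and $E_{j-1}(\tau')$ involve a common monomial, different from both of these. By (6), $P_j/\ell$ has at least two terms. So Case 2 is impossible.

**Case 3: there is one short pattern $\tau$.** Scale so that $\gamma_\tau=-1$. Each $P_i$ has at most four terms, so (5) forces $n=m+1$.

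Let $\|\cdot\|$ be the sum of the absolute values of the coefficients in the basis $\{[a,b]_n:a<b\}$. By (3) and (6),
$$\sum_{\sigma\text{ long}}|\gamma_\sigma|\ \ge\ \|P_1\|=n(m-1).$$

Suppose $m\ge3$. Then $P_2=\ell E_1(\tau)+(m-2)\ell E_2(\tau)$. The two summands have three terms each and share at most one monomial. Since $P_2$ has at most four terms, they share one, it cancels, and exactly four terms remain. Each of these comes from a different long pattern. Therefore
$$\sum_{\sigma\text{ long}}|\gamma_\sigma|=\|P_2\|<n+(m-2)n=n(m-1),$$
a contradiction.

So $\tau=12$, $n=3$ and $P_1=P_2=u+v+w$. If there were only three long patterns, each would satisfy
$$\operatorname{sgn}(\sigma(2)-\sigma(1))=\gamma_\sigma=\operatorname{sgn}(\sigma(3)-\sigma(2)).$$
But only two patterns in $S_3$ are monotone. So there are four long patterns, and (a) holds. ∎

**Lemma 9.** *Let $c\ne0$ be supported on at most five patterns of length $n$, with $\sum c_\sigma A_\sigma=0$. Then $c$ has infinite index.*

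*Proof.* For $i\ne j$, consider the table
$$N_{ij}(a,b)=\sum_\sigma c_\sigma\mathbf 1[\sigma(i)=a,\ \sigma(j)=b].$$
Its row and column sums vanish. At each position, every value that occurs is taken by at least two patterns, so at most two values occur. Hence a nonzero $N_{ij}$ is a multiple of $(e_a-e_{a'})\otimes(e_b-e_{b'})$. The values $a,a',b,b'$ are distinct, because $N_{ij}$ has zero diagonal.

The kernel $k_{ij}=\sum_{a,b}N_{ij}(a,b)p_{ab}$ is then a nonzero multiple of
$$p_{ab}-p_{a'b}-p_{ab'}+p_{a'b'},$$
the signed sum over $\langle(a\,a'),(b\,b')\rangle$. It has zero marginals. By linear independence of the $p_{ab}$, its symmetric and antisymmetric parts are both nonzero.

Some $N_{ij}$ is nonzero. Indeed, at a position $i$ where two values occur, one of them is taken by exactly two patterns. Choose $j$ where these two patterns differ.

Among the nonzero $N_{ij}$ with $i<j$, minimise first $j-i=e+1$ and then $i$. Call the resulting kernel $k$. Suppose that $c$ has finite index. Lemma 5 applies, with
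$$R(x,x;\cdot,\cdot)=n!\sum_i x^{(i-1)}(1-x)^{(n-i-e-1)}k_{i,i+e+1}.$$
Divide by the lowest power of $x$ and let $x\to0$. We find that $k$ is symmetric if $e$ is even, and that its quadratic form is semidefinite if $e$ is odd. The restriction to mean-zero functions is immaterial, as $k$ has zero marginals. So $e$ is odd, and in particular $N_{i,i+1}=0$ for all $i$.

Inverting all the patterns corresponds to exchanging the two coordinates, and so preserves our hypotheses. Hence also $N_{ij}(a,b)=0$ whenever $|a-b|=1$. Thus $k$ is continuous and vanishes on the diagonal. Its symmetric part is then a continuous semidefinite kernel with zero diagonal, and so is zero. This is a contradiction. ∎

## 6. The cosets of the Klein group

The group $V$ is the kernel of the action of $S_4$ on the three pairings $12|34$, $13|24$, $14|23$. Each coset has exactly one member $\pi$ with $\pi(1)=1$. Denote that coset by $\mathcal C_\pi$, and put
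$$q_\pi(\mu)=\sum_{\sigma\in\mathcal C_\pi}d(\sigma,\mu)-\tfrac16.$$
We call $\mathcal C_{1234}$, $\mathcal C_{1432}$ and $\mathcal C_{1324}$ **exceptional**.

The other three cosets are handled by their Hessians. Related factorisations of second-order kernels appear in [WDM, BG].

**Lemma 10.** *Every nonzero multiple of the indicator of a non-exceptional coset has infinite index.*

*Proof.* Let $g$ have mean zero and let $G(x)=\int_0^xg$. For four order statistics, put
$$e_{ij|kl}(g)=\mathbb E\bigl[g(U_i)g(U_j)+g(U_k)g(U_l)\bigr].$$
Integrating out the two arguments of $g$ gives
$$\mathbb E\,g(U_1)g(U_2)=12\int(1-x)G^2,\qquad \mathbb E\,g(U_3)g(U_4)=12\int xG^2,$$
$$\mathbb E\,g(U_1)g(U_4)=-12\Bigl(\int G\Bigr)^2,\qquad \mathbb E\,g(U_2)g(U_3)=12\int G^2-12\Bigl(\int G\Bigr)^2.$$
So $e_{12|34}=12\int G^2$ and $e_{14|23}=12\int G^2-24(\int G)^2$. The three forms sum to $6(\int g)^2=0$.

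Let $c$ be the indicator of $\mathcal C_\pi$, and let $h$ have mean zero. Summing over the three pairings $\Pi$,
$$Q_c(g\otimes h)=2\sum_\Pi e_\Pi(g)\,e_{\pi\Pi}(h).$$
On the infinite-dimensional space of functions $g$ with $\int G=0$, this equals $-72\,e_{\pi(13|24)}(h)\int G^2$.

For $\pi=1243$ and $\pi=1342$, we have $\pi(13|24)=14|23$. The form $e_{14|23}$ is positive at $h=\cos2\pi y$ and negative at $h=1-2y$. So both $Q_c$ and $-Q_c$ have infinite index. The coset $\mathcal C_{1423}$ consists of the inverses of the members of $\mathcal C_{1342}$, so the same holds for it. ∎

For the exceptional cosets we need exact formulas. Let
$$F(x,y)=\mu([0,x]\times[0,y])-xy.$$
This is the determinant of the $2\times2$ table obtained by cutting $\mu$ at $(x,y)$.

Let $(X,Y)$ and $(X',Y')$ be independent with law $\mu$. For a bounded Borel function $G$ on the square, define
$$G_1(x)=\int G\,dy,\qquad G_2(y)=\int G\,dx,\qquad \bar G=\int G,\qquad G_0=G-G_1-G_2+\bar G,$$
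$$\Box G=G(X,Y)+G(X',Y')-G(X,Y')-G(X',Y).$$
Then put
$$
\begin{aligned}
T_\mu(G)&=12\,\mathbb E\,G(X,Y)^2+24\int G^2,\\
W_\mu(G)&=12\,\mathbb E(\Box G)^2+24\,\mathbb E\,G_0(X,Y)^2+72\int G_0^2,\\
C_\mu(G)&=16\bar G^2+32\operatorname{Cov}\bigl(G_1(X),G_2(Y)\bigr)+16\,\mathbb E\,G(X,Y')G(X',Y),\\
\tau_\mu(G)&=4\bar G+4\,\mathbb E\,G(X,Y).
\end{aligned}
$$

**Lemma 11.** *For every permuton, with $T,W,C,\tau$ evaluated at $G=F$,*
$$q_{1234}+q_{1243}=T,\qquad q_{1234}+q_{1432}=W,\tag{7}$$
$$q_{1234}+q_{1243}+q_{1324}=\tfrac32C,\qquad q_{1234}-q_{1432}=\tfrac32(\tau^2-C).\tag{8}$$
*Consequently,*
$$q_{1324}=\tfrac32C-T,\qquad q_{1234}=\tfrac12W+\tfrac34(\tau^2-C),\qquad q_{1432}=\tfrac12W-\tfrac34(\tau^2-C).\tag{9}$$

*Proof.* All these quantities are continuous under weak convergence of permutons. By Bernstein approximation, we may assume that $\mu$ has a polynomial density $1+f$. Then $f=\partial_x\partial_yF=\partial_x\partial_yF_0$.

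**The formula for $T$.** The quantity $q_{1234}+q_{1243}$ is the Bergsma–Dassios sign covariance $\tau^*$. For continuous marginals, it is known that $\tau^*=12D+24R$, where $D=\int F^2d\mu$ and $R=\int F^2$. See [Y] and [DHS, (6.1)], and see [BD2, Section 1] for this normalisation.

**The formula for $W$.** A pattern lies in $\mathcal C_{1234}\cup\mathcal C_{1432}$ exactly when it preserves the pairing $13|24$. Its probability is three times the probability that, in each coordinate, exactly one of the last two sample points lies between the first two.

Condition on the first two points, and put $\alpha=|X-X'|$ and $\beta=|Y-Y'|$. Classify a further point by whether it lies between them in each coordinate. This gives a $2\times2$ table $(t_{ij})$ with margins $\alpha,\beta$ and determinant
$$\Delta=\operatorname{sgn}(X-X')\operatorname{sgn}(Y-Y')\,\Box F.$$
Therefore
$$
\begin{aligned}
q_{1234}+q_{1432}+\tfrac13&=6\,\mathbb E(t_{00}t_{11}+t_{01}t_{10})\\
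&=12\,\mathbb E[\alpha(1-\alpha)\beta(1-\beta)]+6\,\mathbb E[\Delta(1-2\alpha)(1-2\beta)]+12\,\mathbb E\Delta^2.
\end{aligned}\tag{10}
$$

Let $\zeta(t)=\operatorname{sgn}t-2t$. Then $\int\zeta(x-x')\,dx'=0$. If $h(0)=h(1)$ and $\int h=0$, then $\int\zeta(x-x')h'(x')\,dx'=2h(x)$. The function $F_0$ satisfies these two conditions in each variable. Hence
$$\mathbb E\,\zeta(x-X)\zeta(y-Y)=4F_0(x,y),$$
$$\mathbb E[\zeta(y-Y)\mid X=x]=2\partial_xF_0(x,y),\qquad \mathbb E[\zeta(x-X)\mid Y=y]=2\partial_yF_0(x,y).$$

The function $|t|(1-|t|)$ on $[-1,1]$ is $1$-periodic, with mean $1/6$ and derivative $\zeta$. Integration by parts therefore gives
$$\mathbb E[\alpha(1-\alpha)\beta(1-\beta)]=\tfrac1{36}+4\int F_0^2.$$

Next, $\Delta(1-2\alpha)(1-2\beta)=\zeta(X-X')\zeta(Y-Y')\,\Box F_0$. In each of the four terms of $\Box F_0$, condition on the two arguments of $F_0$. The expectation becomes
$$8\,\mathbb EF_0(X,Y)^2+8\int F_0\,\partial_xF_0\,\partial_yF_0=8\,\mathbb EF_0(X,Y)^2-4\int F_0^2f=4\,\mathbb EF_0(X,Y)^2+4\int F_0^2.$$
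Substituting in (10) proves the formula for $W$.

**The formulas (8).** For four independent points, put $\xi_{ij}=\operatorname{sgn}(X_i-X_j)$ and $\eta_{ij}=\operatorname{sgn}(Y_i-Y_j)$. Let
$$Z(x,y)=\mathbb E\operatorname{sgn}(x-X)\operatorname{sgn}(y-Y)=(2x-1)(2y-1)+4F(x,y).$$
Since $\mathbb E(2X-1)(2Y-1)=4\bar F$, we have $\mathbb E\,\xi_{12}\eta_{12}=\tau$. Moreover,
$$\mathbb E[2X-1\mid Y]=-2F_2'(Y),\qquad \mathbb E[2Y-1\mid X]=-2F_1'(X),$$
$$\int F_1'(x)F_2'(y)F(x,y)=\operatorname{Cov}\bigl(F_1(X),F_2(Y)\bigr).$$
Expanding the product now gives
$$\mathbb E\,\xi_{13}\xi_{24}\eta_{14}\eta_{23}=\mathbb E\,Z(X,Y')Z(X',Y)=C.$$

Put $a=(\xi_{12}\xi_{34},\ \xi_{13}\xi_{42},\ \xi_{14}\xi_{23})$, and define $b$ in the same way from $\eta$. Relabelling the points permutes the coordinates of $a$ and $b$ in the same way, and multiplies both vectors by the sign of the relabelling. So $\mathbb Ea_ib_i=\tau^2$, and $\mathbb Ea_ib_j=-C$ for $i\ne j$. Thus
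$$\tau^2=\tfrac13\mathbb E\,a\cdot b,\qquad C=\tfrac16\mathbb E\Bigl[a\cdot b-\sum_i a_i\sum_j b_j\Bigr].$$

These integrands do not depend on the labelling. Label the points from left to right, so that $a=(1,-1,1)$. Then $C=-\frac13\mathbb Eb_2$ and $\tau^2-C=\frac13\mathbb E(b_1+b_3)$. The vector $b$ depends only on the coset of the pattern:

| coset | 1234 | 1243 | 1324 | 1432 | 1342 | 1423 |
|---|---|---|---|---|---|---|
| $b_1$ | + | − | + | − | − | + |
| $b_2$ | − | − | − | + | + | + |
| $b_3$ | + | + | − | − | + | − |

Since the six $q_\pi$ sum to zero, (8) follows. ∎

## 7. The exceptional cosets

**Proposition 12.** *Let $\mathcal C_\pi$ be exceptional, and let $S'$ be a finite set of patterns that supports no nonzero flat relation. Then there is a non-uniform permuton $\mu$ with $q_\pi(\mu)=0$ and $d(\sigma,\mu)=1/|\sigma|!$ for all $\sigma\in S'$.*

We construct a family of permutons with $F$ of order $1/M$. One set of parameters controls the patterns of $S'$ at order $1/M$. A further parameter controls $q_\pi$ at order $1/M^2$, and does not affect those patterns at leading order.

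*Proof.* **Step 1: fixed ingredients.** A *step function* is a function that is constant on the cells of some uniform grid. Let $\mathcal H$ be the space of step functions $h(x,y)$ with $\int h(x,y)\,dy=0$ for all $x$.

Let $a_1(t)$ and $a_2(t)$ be small positive multiples of $\sin2\pi t$ and $\cos2\pi t-\cos4\pi t$, chosen so that $|a_i'|\le1/3$. Then
$$a_i(0)=0,\qquad\int_0^1a_i=\int_0^1a_ia_i'=0,\qquad \kappa:=\int_0^1a_1a_2'=-\int_0^1a_2a_1'>0.$$

We claim that there is a nonzero $h_1\in\mathcal H$, with $|h_1|\le1$, for which the linear map
$$(\psi,h_2)\longmapsto\Bigl(L_\sigma(\psi)+\kappa\iiint J_\sigma(x;y,y')h_1(x,y)h_2(x,y')\Bigr)_{\sigma\in S'}\tag{11}$$
is onto $\mathbb R^{S'}$. Here $\psi$ ranges over the step functions in $\mathcal F$, and $h_2$ ranges over $\mathcal H$.

For each nonzero relation $c$ on $S'$, the jump $J_c$ is nonzero and integrates to zero in $y$ and in $y'$. So $\int J_c(x;y,y')g(y)\,dy\not\equiv0$ for some mean-zero step function $g$. The relations form a finite-dimensional space, so a finite list $g_1,\dots,g_d$ suffices for all $c$. We may take $d\geq1$, $g_1\ne0$ and $|g_j|\le1$. Let $h_1(x,y)=g_j(y)$ on the $j$th of $d$ equal vertical strips.

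Suppose that $c$ annihilates the image of (11). Varying $\psi$ shows that $c$ is a relation. Varying $h_2$ then shows that $\int J_c(x;y,y')g_j(y)\,dy$ vanishes for $x$ in the $j$th strip. It is polynomial in $x$, so it vanishes identically. Hence $c=0$, which proves the claim.

Choose $\psi$ and $h_2$ to depend linearly on $s\in\mathbb R^{S'}$, so that (11) equals $s$. Restrict $s$ to a cube $[-s_0,s_0]^{S'}$ on which $|h_2|\le1$. Write
$$H_i(x,y)=\int_0^yh_i(x,t)\,dt,\qquad \Psi(x,y)=\int_0^x\!\!\int_0^y\psi.$$
On the first strip, $H_1$ is not constant in $y$. So we can fix $h_3\in\mathcal H$ with $|h_3|\le1$ and
$$\Lambda:=2\kappa\int H_1h_3\ne0.$$
All these step functions are constant on the cells of a single $m\times m$ grid, independent of $s$.

**Step 2: the permutons.** Let $n\to\infty$, and put $N=mn^2$ and $M=2mn^3$. Let $\chi(x)=1$ if the fractional part of $Nx$ is less than $1/2$, and $\chi(x)=-1$ otherwise. Define
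$$\theta=a_1'(Mx)\,h_1+a_2'(Mx)\bigl(h_2+\chi(x)h_3\bigr),\qquad \rho=\bigl(1+\chi(x)\chi(y)\bigr)(1+\theta).$$
Then $|\theta|\le1$ and $0\le\rho\le4$.

The marginals of $\rho$ are uniform. In the $x$ direction, $\chi$ has mean zero, and $a_i'(Mx)$ has mean zero on each interval $[j/M,(j+1)/M)$, where all other factors are constant. In the $y$ direction, $\int\chi=\int h_i\,dy=\int\chi(y)h_i\,dy=0$.

So $\rho$ is the density of a permuton $\nu$. Under $\nu$,
$$\chi(X)=\chi(Y)\quad\text{almost surely}.\tag{12}$$

Let $w(t)=\min\{1,n^{1/4}\operatorname{dist}(t,\mathbb Z)\}$ and $\varphi(x)=\chi(x)w(2Nx)$. These functions are Lipschitz and vanish at $0$ and $1$. Outside sets of measure $O(n^{-1/4})$, they equal $1$ and $\chi$, respectively. For real $B_1,B_2$, define $f\in\mathcal F$ by
$$f=(1-n^{-1/4})(\rho-1)+\frac1M\Bigl(\psi+B_1\varphi'(x)w'(y)+B_2w'(x)\varphi'(y)\Bigr).\tag{13}$$

All estimates below are uniform for $s$ in its cube and $(B_1,B_2)$ in any fixed bounded set.

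The second summand in (13) is $O(Nn^{1/2}/M)=O(n^{-1/2})$. Hence $1+f\ge n^{-1/4}-O(n^{-1/2})>0$ for large $n$. Let $\mu$ be the permuton with density $1+f$. We have $\|1+f-\rho\|_\infty\to0$, and $\rho$ vanishes on half of the square. So $\mu$ is not uniform for large $n$.

The double primitives of $\chi(x)\chi(y)$ and $\chi(x)\chi(y)\theta$ are $O(N^{-2})$ and $O((MN)^{-1})$, respectively. Both are $o(1/M)$. Consequently, for the function $F$ of $\mu$, the product $MF$ is bounded, and
$$MF=G+B_1\chi(x)+B_2\chi(y)+o(1)\quad\text{in }L^2,\tag{14}$$
where
$$G=\Psi+a_1(Mx)H_1+a_2(Mx)\bigl(H_2+\chi(x)H_3\bigr).$$

We will use the following *averaging rule*. On each cell of the $N\times N$ grid, the triple $(Mx\bmod1,\chi(x),\chi(y))$ is uniformly distributed on $[0,1)\times\{\pm1\}^2$ under Lebesgue measure. So in limits of integrals against fixed bounded piecewise continuous functions, we may average over these three quantities independently. In particular,
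$$\int G\chi(x)\to0,\qquad\int G\chi(y)\to0,\qquad MF\to\Psi\ \text{ weakly in } L^2.\tag{15}$$

**Step 3: the patterns of $S'$.** We show that
$$M\Phi_\sigma(f)=s_\sigma+o(1)\qquad(\sigma\in S').\tag{16}$$
For the linear part, (15) gives
$$ML_\sigma(f)=\int MF\,\partial_x\partial_y\Gamma_\sigma\to L_\sigma(\psi).$$

For a mean-zero function $g$, write $\|g\|_*=\sup_x|\int_0^xg|$. Expand (13) using $\rho-1=\theta+\chi\otimes\chi+(\chi\otimes\chi)\theta$, and split the step functions along the fixed grid. This expresses $\theta$ and $f-\theta$ as sums of boundedly many products $g(x)\tilde g(y)$ of mean-zero functions, with the following properties.

* Every product has $\|g\otimes\tilde g\|_\infty=O(1)$ and $\|g\|_*\|\tilde g\|_*=O(1/M)$.
* In the products from $\theta$, both factors are bounded and $\|g\|_*=O(1/M)$.
* Every product from $f-\theta$ has $\|g\|_*\|\tilde g\|_*=o(1/M)$ or $\|g\otimes\tilde g\|_\infty=o(1)$.

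The part of $\Phi_\sigma(f)$ of degree $r$ is a sum of boundedly many terms
$$\mathbb E\prod_{j=1}^rg_j(U_{i_j})\cdot\mathbb E\prod_{j=1}^r\tilde g_j(U'_{\sigma(i_j)}),\qquad i_1<\dots<i_r.$$
Fix any $j$. In each of the two integrals over the simplex, integrate first in the argument of the $j$th factor. This bounds the term by
$$O\Bigl(\|g_j\|_*\|\tilde g_j\|_*\prod_{l\ne j}\|g_l\otimes\tilde g_l\|_\infty\Bigr).$$
So for $r\ge2$, every term that involves a product from $f-\theta$ is $o(1/M)$.

If $r\ge3$ and all products come from $\theta$, the indices $i_1$ and $i_r$ are not adjacent. We can then integrate out both corresponding $x$-variables separately, and the term is $O(M^{-2})$.

It remains to evaluate $Q_\sigma(\theta)$. Put
$$\Theta(x,y)=\int_0^x\theta(t,y)\,dt=\frac1M\Bigl(a_1(Mx)h_1+a_2(Mx)\bigl(h_2+\chi(x)h_3\bigr)\Bigr).$$
Integration by parts in $x$ gives
$$Q_\sigma(\theta)=\iiint K_\sigma(x,x;y,y')\Theta(x,y)\theta(x,y')-\int_{x<x'}\partial_xK_\sigma\;\Theta(x,y)\theta(x',y').$$
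Integration by parts in $x'$ shows that the last term is $O(M^{-2})$. By the averaging rule,
$$MQ_\sigma(\theta)\to\kappa\iiint K_\sigma(x,x;y,y')\bigl(h_1(x,y)h_2(x,y')-h_2(x,y)h_1(x,y')\bigr).$$
This is the second term of (11), and (16) follows.

**Step 4: the coset.** By (9), $M^2q_\pi(\mu)$ is a linear combination of the quadratic forms $T_\mu,W_\mu,C_\mu,\tau_\mu^2$, evaluated at $MF$. The functions and densities involved are bounded. So, with error $o(1)$, we may replace $\mu$ by $\nu$ and, by (14), replace $MF$ by
$$G^B=G+B_1\chi(x)+B_2\chi(y).$$

Since $\chi$ has mean zero,
$$W_\nu(G^B)=W_\nu(G),\qquad\tau_\nu(G^B)=\tau_\nu(G).$$

Now consider $C_\nu$. By (12), we may interchange $\chi(X)$ with $\chi(Y)$, and $\chi(X')$ with $\chi(Y')$. Also, $(X,Y')$ and $(X',Y)$ are each uniform on the square. So the terms linear in $B$ are multiples of $\int G\chi(x)$ and $\int G\chi(y)$, which tend to zero. The terms quadratic in $B$ contribute $32B_1B_2+16\cdot2B_1B_2$. Thus
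$$C_\nu(G^B)=C_\nu(G)+64B_1B_2+o(1).$$

For $T_\nu$, the averaging rule gives
$$\mathbb E_\nu\,\chi(X)G(X,Y)=\int\bigl(\chi(x)+\chi(y)\bigr)G\,(1+\theta)\to\kappa\int(H_1h_3-H_3h_1)=\Lambda.$$
Together with (12) and (15), this yields
$$T_\nu(G^B)=T_\nu(G)+12(B_1+B_2)^2+24(B_1^2+B_2^2)+24\Lambda(B_1+B_2)+o(1).$$

Substituting in (9), we obtain
$$M^2q_\pi(\mu)=r_n(s)+o(1)+\begin{cases}-48B_1B_2,&\pi=1234,\\ \phantom{-}48B_1B_2,&\pi=1432,\\ -36(B_1-B_2)^2-24\Lambda(B_1+B_2),&\pi=1324.\end{cases}$$
Here $r_n(s)$ is the corresponding combination of forms evaluated at $G$. It does not depend on $B_1,B_2$. Since $G$ is uniformly bounded, $|r_n(s)|\le r_0$ for a constant $r_0$.

Take $(B_1,B_2)=(1,t)$ in the first two cases and $(B_1,B_2)=(t,t)$ in the third. In each case, there is a constant $\beta\ne0$ such that
$$M^2q_\pi(\mu)=\beta t+r_n(s)+o(1).\tag{17}$$

**Step 5: an exact solution.** Fix $t_0$ with $|\beta|t_0>r_0+1$, and then take $n$ large. Consider the continuous map
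$$(s,t)\longmapsto\Bigl(\bigl(M\Phi_\sigma(f)\bigr)_{\sigma\in S'},\ M^2q_\pi(\mu)/\beta\Bigr)$$
on $[-s_0,s_0]^{S'}\times[-t_0,t_0]$. By (16) and (17), each component is negative on the corresponding lower face and positive on the corresponding upper face. By the Poincaré–Miranda theorem, the map has a zero. The permuton $\mu$ at this zero has the required properties. ∎

## 8. Proofs of the theorems

**Proof of Theorem 2.** Suppose that $S\subseteq S_4$ is forcing and contains at most one coset of $V$. By Proposition 4, it supports a nonzero relation of finite index. By Corollary 6 and Lemma 7, this relation is a multiple of the indicator of a coset $\mathcal C_\pi\subseteq S$. By Lemma 10, the coset is exceptional.

Choose $\sigma_0\in\mathcal C_\pi$ and put $S'=S\setminus\{\sigma_0\}$. This set contains no coset, so by Lemma 7 it supports no nonzero flat relation. Proposition 12 gives a non-uniform permuton in which $q_\pi=0$ and every pattern of $S'$ has density $1/24$. Then $\sigma_0$ also has density $1/24$, a contradiction. The bound eight is attained [BD1, C+]. ∎

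**Proof of Theorem 1.** Suppose that $S$ is forcing and $|S|\le5$. Since $d(21,\mu)=1-d(12,\mu)$, we may assume that $21\notin S$. The set $S_3$ is not forcing [KP], and its densities determine those of shorter patterns. So $S$ contains a pattern of length at least four.

By Proposition 4 and Corollary 6, $S$ supports a nonzero flat relation of finite index. Apply Lemma 8. Alternative (a) is excluded by the previous paragraph, and (c) is excluded by Lemma 9. So (b) holds for a coset $\mathcal C_\pi\subseteq S$, which is exceptional by Lemma 10.

Choose $\sigma_0\in\mathcal C_\pi$ and put $S'=S\setminus\{\sigma_0\}$. This set consists of three members of $\mathcal C_\pi$ and at most one other pattern. By Lemma 8, a nonzero flat relation on $S'$ would involve at least two patterns, all of the same length. It would therefore be supported on $S_4$. This contradicts Lemma 7, because $S'$ contains no coset.

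So Proposition 12 applies to $S'$. As before, it shows that $S$ is not forcing, a contradiction. The bound six is attained [CDN]. ∎

**Remark.** Lemma 11 also gives a short proof of the upper bound, which [CDN] obtained by a computer-assisted flag algebra calculation. Their statistic is
$$\rho^*=d(123)+d(321)+d(2143)+d(3412)+\tfrac12\bigl(d(2413)+d(3142)\bigr).$$
Expanded in 4-point patterns, it has coefficient $1$ on $\mathcal C_{1234}$, coefficient $\frac12$ on $\mathcal C_{1243}\cup\mathcal C_{1324}$, and coefficient $\frac14$ elsewhere (see also [BG]). By (7) and (8),
$$\rho^*-\tfrac{11}{24}=\tfrac14W+\tfrac38\tau^2\ \ge\ 18\int F_0^2.$$
If $\rho^*=11/24$, then $F_0=0$, so $F$ is a sum of a function of $x$ and a function of $y$. Since $F$ vanishes on the boundary of the square, $F=0$, and the permuton is uniform.
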